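\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of lengths and class groups of rank at most two]{A short proof that sets of lengths determine class groups of rank at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Krull monoids, class groups, sets of lengths, minimal zero-sum sequences, Davenport constant}

\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid having a prime divisor in each class of its class group $G$. Geroldinger and Schmid proved that the system of sets of lengths of $H$ determines $G$ whenever $G$ is finite, has rank at most two, and has Davenport constant at least four. We give a short and elementary proof. It examines a single minimal zero-sum sequence of maximal length in which one term is the sum of two others. The only result from zero-sum theory or factorization theory that it quotes is the classical value of the Davenport constant for groups of rank at most two.
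\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $H$ be a Krull monoid, for instance the multiplicative monoid of nonzero integers of a number field. The set of lengths $\mathsf L (a)$ of a nonunit $a \in H$ consists of all $k$ such that $a$ is a product of $k$ irreducible elements, and $\mathsf L (a) = \{0\}$ if $a$ is a unit. Together these sets form the system $\mathcal L (H)$. Suppose that each class of the class group $G$ of $H$ contains a prime divisor. Then $\mathcal L (H)$ equals the system $\mathcal L (G)$ of the monoid of zero-sum sequences over $G$ (\cite[Section 3.4]{Ge-HK06}). Narkiewicz asked for descriptions of the class group in arithmetical terms (\cite[Problem 32]{Na74}). For sets of lengths, his question has become known as the Characterization Problem, where $\mathsf D (G)$ denotes the Davenport constant.

\begin{enumerate}
\item[]
{\it Is a finite abelian group $G$ with $\mathsf D (G) \ge 4$ determined, up to isomorphism, by $\mathcal L (G)$?}
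\end{enumerate}

The bound on $\mathsf D (G)$ excludes the coincidences $\mathcal L (C_1) = \mathcal L (C_2)$ and $\mathcal L (C_3) = \mathcal L (C_2 \oplus C_2)$. Positive answers were obtained by Geroldinger for cyclic groups and elementary $2$-groups (\cite{Ge90}) and by Schmid for $C_n \oplus C_n$ (\cite{Sc09}). Baginski, Geroldinger, Grynkiewicz, and Philipp treated groups of rank two under an assumption on the Davenport constant of the competing group (\cite{BGGP13}). Recently Zhong completed the case of the groups $C_n^r$ (\cite{Ge-Zh17, Zh26}). Our subject is the following theorem of Geroldinger and Schmid (\cite[Theorem 1.1]{Ge-Sc19}).

\begin{theorem} \label{main}
Let $n_1, n_2 \in \N$ with $n_1 \mid n_2$ and $n_1+n_2>4$. Then every abelian group $G$ satisfying $\mathcal L (G) = \mathcal L (C_{n_1} \oplus C_{n_2})$ is isomorphic to $C_{n_1} \oplus C_{n_2}$.
\end{theorem}

The proof in \cite{Ge-Sc19} is the only earlier one known to us. It builds on the characterization results of \cite{Sc09, BGGP13}, on the structure theory of long sets of lengths (\cite{Ge-HK06}), on results about minimal distances and catenary degrees (\cite{Ge-Zh16, Ge-Zh15}), and on the classification of the minimal zero-sum sequences of maximal length over groups of rank two (\cite{GGG10, Sc10, Re10}). To these it adds two long case analyses. The proof below needs none of this, and it includes the special cases settled before \cite{Ge-Sc19}. Apart from basic group theory and linear algebra, we only quote the formula $\mathsf D (C_{n_1} \oplus C_{n_2}) = n_1+n_2-1$ from 1969.

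The idea is as follows. Let $n_1 \ge 2$ and $D = n_1+n_2-1$. The set $L = \{2, n_1, n_2, D-1, D\}$ lies in $\mathcal L (C_{n_1} \oplus C_{n_2})$. Over the unknown group $G$ it must be the set of lengths of $(-U)U$, where $U$ is a minimal zero-sum sequence of maximal length. Since $D-1 \in L$, three terms of $U$ satisfy $a+b=c$. Suppose that $U$ has a term $g \notin \{a,b,c\}$. By maximality, $c$ is the sum of a subsequence containing $g$, and comparing the two representations of $c$ produces two consecutive integers in $L \setminus \{D\}$ (Lemma \ref{key}). Unless $n_1=3$, there are no such integers. Thus $a$ and $b$ generate $G$, and the group can be read off (Proposition \ref{sparse}). For $n_1=3$, the same lemma and a short additional argument bound the rank (Proposition \ref{three}).

Sets of lengths of the form $\mathsf L ((-U)U)$ have long been used for characterizations. The work closest to ours is \cite[Section 6.6]{Ge-HK06} and \cite{BGGP13}; see also \cite{Ge-Zh15, Ge-Sc20}. The facts in Section \ref{sec2} and the devices behind Lemmas \ref{relations} and \ref{maximal} are standard, and the proof for cyclic groups follows known lines; we indicate sources where they occur. What we add is Lemma \ref{key} and its use in Section \ref{sec4}. Theorem \ref{main} is deduced in Section \ref{sec5}.

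\section{The arithmetic of zero-sum sequences: Background} \label{sec2}

We use the notation of \cite{Ge-HK06, Ge-Sc19}. In particular, $[x,y] = \{ k \in \Z \mid x \le k \le y\}$, $C_n$ is a cyclic group of order $n$, and the rank $\mathsf r (G)$ of a finite abelian group $G$ is its least number of generators.

\smallskip
\noindent
{\bf Sequences and sets of lengths.} Let $G$ be an additive abelian group. A {\it sequence} $S = g_1 \cdot \ldots \cdot g_l$ over $G$ is an element of the free abelian monoid with basis $G$. It has length $|S|=l$, sum $\sigma (S) = g_1+ \ldots + g_l$, and support $\supp (S) = \{g_1, \ldots, g_l\}$, and we put $-S = (-g_1) \cdot \ldots \cdot (-g_l)$. We write $T \mid S$ if $T$ is a subsequence of $S$, and then $T^{-1}S$ consists of the remaining terms. We call $S$ a {\it zero-sum sequence} if $\sigma (S)=0$, and {\it zero-sum free} if no nonempty subsequence has sum zero. An {\it atom} (or minimal zero-sum sequence) is a nonempty zero-sum sequence whose proper subsequences are zero-sum free. For a zero-sum sequence $A$, let $\mathsf L (A)$ be the set of all $k$ such that $A$ is a product of $k$ atoms. The family of all these sets is $\mathcal L (G)$.

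\smallskip
\noindent
{\bf The Davenport constant.} By $\mathsf D (G)$ we denote the supremum of the lengths of the atoms over $G$. If $S$ is zero-sum free, then $S \big( -\sigma (S) \big)$ is an atom, and so $|S| < \mathsf D (G)$. Over an infinite group every zero-sum free sequence extends to a longer one, so that $\mathsf D (G) = \infty$. The following formula, due to Olson and to Kruyswijk, is the one result we use without proof (\cite{Ol69}; see also \cite[Chapter 5]{Ge-HK06}).

\begin{proposition} \label{olson}
If $n_1, n_2 \in \N$ and $n_1 \mid n_2$, then $\mathsf D (C_{n_1} \oplus C_{n_2}) = n_1+n_2-1$.
\end{proposition}

The next two lemmas are well known (compare \cite[Chapter 6]{Ge-HK06}). We include the arguments.

\begin{lemma} \label{twoatoms}
Let $G$ be an abelian group.
\begin{enumerate}
\item $\sup \{ \max L \mid 2 \in L \in \mathcal L (G) \} = \max \{2, \mathsf D (G)\}$.
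\item If $3 \le \mathsf D (G) < \infty$ and $\{2, \mathsf D (G)\} \subset L \in \mathcal L (G)$, then $L = \mathsf L ((-U)U)$ for an atom $U$ with $|U| = \mathsf D (G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U, V$ be atoms and $l \in \mathsf L (UV)$. If $U$ or $V$ is the atom $0$, then $l=2$. Otherwise all atoms dividing $UV$ have length at least two, whence $2l \le |U|+|V| \le 2 \mathsf D (G)$. If $l = \mathsf D (G) \ge 3$, then $|U|=|V|=l$ and $UV$ is a product of atoms $(-g)g$. None of them divides $U$ or $V$, and so $V=-U$. Conversely, $\{2, |U|\} \subset \mathsf L ((-U)U)$ for every atom $U$ with $|U| \ge 2$. Both statements follow.
\end{proof}

\begin{lemma} \label{testset}
Let $n_1 \mid n_2$ with $n_1 \ge 2$ and $n_2 \ge 3$, and put $D = n_1+n_2-1$. Then
\[
\{2, n_1, n_2, D-1, D\} \in \mathcal L (C_{n_1} \oplus C_{n_2}) \,.
\]
\end{lemma}

\begin{proof}
Write the group as $\langle e_1 \rangle \oplus \langle e_2 \rangle$ with $\ord (e_i)=n_i$, and put $e_0=e_1+e_2$ and $U = e_0 e_1^{n_1-1}e_2^{n_2-1}$. Consider a factorization of $(-U)U$. Each of its atoms containing neither $e_0$ nor $-e_0$ equals $(-e_1)e_1$ or $(-e_2)e_2$. So if $(-e_0)e_0$ occurs, the length is $D$. Otherwise $e_0$ lies in one of the atoms
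\[
W = e_0S_1S_2 \quad \text{with} \quad S_i \in \{ -e_i, \ e_i^{n_i-1} \} \,,
\]
and comparing the multiplicities of $e_i$ and $-e_i$ shows that $-e_0$ lies in the atom $-W$. Each choice of $W$ does give a factorization, of length $2+D-|W|$, and $|W|$ takes the values $3$, $n_1+1$, $n_2+1$, and $D$.
\end{proof}

\section{Structural results on atoms of maximal length} \label{sec3}

{\it In Sections \ref{sec3} and \ref{sec4}, $G$ is a finite abelian group with $D = \mathsf D (G) \ge 4$, $U$ is an atom over $G$ with $|U|=D$,}
\[
L = \mathsf L \big( (-U)U \big) \,, \quad \text{\it and} \quad \Lambda = \{ D - l \mid l \in L \} \,.
\]
All terms of $U$ are nonzero. By a {\it relation} we mean a zero-sum sequence $A(-B)$ with $AB \mid U$. By a {\it triangle} we mean a triple $(a,b,c)$ with $abc \mid U$ and $a+b=c$. Since $|U| > 3$, every triangle satisfies
\begin{equation} \label{2c}
2c = a+b+c \ne 0 \,.
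\end{equation}
Relations give rise to lengths by a device that is also used in \cite{GGS11} and \cite[Section 4]{Ge-Sc19}.

\begin{lemma} \label{relations}~
\begin{enumerate}
\item If a relation $W$ is a product of $k$ atoms, then $|W|-2k \in \Lambda$.
\item Let $S \mid U$ with $|S| \ge 2$ and $h = \sigma (S) \in \supp (U)$. Then $S$ is zero-sum free, $h \nmid S$, and $|S|-1 \in \Lambda$.
\item Every atom $W$ with $W \mid (-U)U$ and $|W| \ge 3$ is a relation.
\item If $D-1 \in L$, then there is a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $W = A(-B)$ and $U = AB g_1 \cdot \ldots \cdot g_t$, then $(-U)U = (-W)W \prod_{i=1}^t \big( (-g_i)g_i \big)$ is a product of $2k+t = 2k+D-|W|$ atoms.

2. Since $h \ne 0$, we have $S \ne U$, so $S$ is zero-sum free. If $h \mid S$, then $h^{-1}S$ would be nonempty with sum zero. Thus $h \nmid S$ and $hS \mid U$, and we apply 1.\ to the atom $S(-h)$.

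3. Write $W = A(-B)$ with $A \mid U$ and $B \mid U$. A common term $g$ of $A$ and $B$ would give $(-g)g \mid W$. Hence there is none, and $AB \mid U$.

4. Take a factorization of $(-U)U$ of length $D-1$. If it has no atom of length three, then it consists of $D-2$ atoms $(-g)g$ and one atom of length four. This is impossible, because cancelling $(-g)g$ from a sequence of the form $(-T)T$ leaves a sequence of the same form. By 3., there is therefore a relation $A(-B)$ of length three. As $|U|>3$, both $A$ and $B$ are nonempty. So one of them has two terms, and the other one is their sum.
\end{proof}

The maximality of $|U|$ enters through two familiar facts. The subsequence sums of a zero-sum free sequence of maximal length cover all nonzero elements (\cite[Proposition 5.1.4]{Ge-HK06}), and an atom of maximal length is unsplittable, that is, it does not remain an atom when a term is replaced by two terms with the same sum (compare \cite{Ga00}).

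\begin{lemma} \label{maximal}~
\begin{enumerate}
\item For all $g \in \supp (U)$ and $h \in G$ there is a subsequence $S$ of $U$ with $g \mid S$ and $\sigma (S)=h$. In particular, $\supp (U)$ generates $G$.
\item Let $(a,b,c)$ be a triangle. Then $a,b,c$ are distinct, and $ab\,c^{-1}U = XY$ with zero-sum sequences $X$ and $Y$ such that
\[
a^2 \mid X, \quad b \nmid X, \quad b^2 \mid Y, \quad a \nmid Y, \quad |X|+|Y|=D+1, \quad \text{and} \quad |X|, |Y| \in L \,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. The sequence $g^{-1}U$ is zero-sum free, whereas $(g-h)g^{-1}U$, having length $D$, is not. Thus $(g-h)T$ has sum zero for some $T \mid g^{-1}U$, and we take $S=gT$.

2. Clearly $c \notin \{a,b\}$. The zero-sum sequence $ab\,c^{-1}U$ has length $D+1$, so it is a product of two nonempty zero-sum sequences $X$ and $Y$. Neither of them is divisible by $ab$, since replacing $ab$ by $c$ would then decompose $U$. As $a^2b^2 \mid XY$, it follows that $a \ne b$, and that one factor, say $X$, contains all copies of $a$, while $Y$ contains all copies of $b$. Now $U = c\,(a^{-1}X)(b^{-1}Y)$, and its subsequence $c\,(a^{-1}X)$ has sum $b$ and length $|X| \ge 2$. Lemma \ref{relations}.2 gives $|X|-1 \in \Lambda$, which means that $|Y| = D+1-|X| \in L$. By symmetry, $|X| \in L$.
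\end{proof}

We come to the main step.

\begin{lemma} \label{key}
Let $(a,b,c)$ be a triangle and $g \in \supp (U) \setminus \{a,b,c\}$. Then there is a sequence $S$ of length $s \ge 2$ with $g \mid S$, $abcS \mid U$, and $\sigma (S) \in \{a,b,c\}$ such that
\[
\{s-1, s\} \subset \Lambda \qquad \text{or} \qquad \big( \, s \ge 4 \ \text{ and } \ \{s-2, s-1\} \subset \Lambda \, \big) \,.
\]
In particular, $L \setminus \{D\}$ contains two consecutive integers.
\end{lemma}

\begin{proof}
By Lemma \ref{maximal}.1 there is a $T \mid U$ with $g \mid T$ and $\sigma (T)=c$. Since $g \ne c$, we have $|T| \ge 2$. By Lemma \ref{relations}.2, $T$ is zero-sum free, $c \nmid T$, and $|T|-1 \in \Lambda$. Moreover $ab \nmid T$, for otherwise $(ab)^{-1}T$ would be a zero-sum sequence containing $g$.

\smallskip
\noindent
CASE 1: \ $T$ contains one of $a$ and $b$, say $T=aS$.

Then $b \nmid T$, and hence $abcS \mid U$. Since $\sigma (S)=b \ne g$ and $g \mid S$, we have $s = |S| \ge 2$. Thus $s-1 \in \Lambda$ by Lemma \ref{relations}.2, and $s = |T|-1 \in \Lambda$.

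\smallskip
\noindent
CASE 2: \ $T$ contains neither $a$ nor $b$.

We take $S=T$. Then $abcS \mid U$, $s-1 \in \Lambda$, and $W = S(-a)(-b)$ is a relation of length $s+2$. If $W$ is an atom, then $s \in \Lambda$ by Lemma \ref{relations}.1. If not, then, $S$ being zero-sum free, $W$ is the product of two atoms $S_1(-a)$ and $S_2(-b)$ with $S=S_1S_2$, and hence $s-2 \in \Lambda$. In this case $|S_1|, |S_2| \ge 2$, because $a$ and $b$ are nonzero and do not occur in $S$. Thus $s \ge 4$.
\end{proof}

\section{Sets of lengths which force rank at most two} \label{sec4}

We keep the notation of Section \ref{sec3}. The first proposition will cover all $n_1 \ge 2$ other than $3$, and the second one is designed for $n_1=3$.

\begin{proposition} \label{sparse}
Suppose that $D-1 \in L$ and that $L \setminus \{D\}$ does not contain two consecutive integers. Then $G$ has a cyclic subgroup of index at most two, or $G \cong C_p \oplus C_q$ for some integers $p, q \in L \cap [3, D-2]$ with $p+q=D+1$.
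\end{proposition}

\begin{proof}
There is a triangle $(a,b,c)$ by Lemma \ref{relations}.4, and $\supp (U) = \{a,b,c\}$ by Lemma \ref{key}. Hence any two of $a,b,c$ generate $G$, and the sequences in Lemma \ref{maximal}.2 have the form
\[
X = a^pc^i, \quad Y = b^qc^j, \quad U = a^{p-1}b^{q-1}c^{i+j+1} \qquad \text{with} \quad p,q \ge 2 \ \text{ and } \ i,j \ge 0 \,.
\]
If $p=2$ or $q=2$, then $2a$ or $2b$ lies in $\langle c \rangle$, so $\langle c \rangle$ has index at most two.

Let $p,q \ge 3$. If $i+j>0$, then the square of the atom $ab(-c)$ is a relation, and Lemma \ref{relations}.1 gives $D-2 \in L$, contrary to the hypothesis. Hence $i=j=0$. Thus $pa=qb=0$, and $p=|X|$ and $q=|Y|$ lie in $L$ and have sum $D+1$. The epimorphism $\Z/p\Z \oplus \Z/q\Z \to G$, $(x,y) \mapsto xa+yb$, is injective because $a^{p-1}b^{q-1}$ is zero-sum free.
\end{proof}

\begin{proposition} \label{three}
If $D \ge 7$ and $L = \{2,3,D-2,D-1,D\}$, then $\mathsf r (G) \le 2$.
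\end{proposition}

\begin{proof}
We have $\Lambda = \{0,1,2,D-3,D-2\}$, so $3 \notin \Lambda$. Assume that $\mathsf r (G) \ge 3$. We prove three assertions.

\begin{enumerate}
\item[{\bf A1.}\,] If $(a,b,c)$ is a triangle and $g \in \supp (U) \setminus \{a,b,c\}$, then there is a triangle $(g,g',h)$ with $h \in \{a,b,c\}$.
\item[{\bf A2.}\,] Every triangle $(a,b,c)$ satisfies $2a=0$ or $2b=0$.
\item[{\bf A3.}\,] No term of $U$ lies in $2G = \{2x \mid x \in G\}$.
\end{enumerate}

\smallskip
{\it Proof of} \,{\bf A1}.\, Take $S$ as in Lemma \ref{key}. From $s \le D-3$ and $s-1 \in \Lambda$ we get $s \le 3$. Hence $s \in \Lambda$, so $s=2$ and $S=gg'$.

\smallskip
{\it Proof of} \,{\bf A2}.\, Take $X$ and $Y$ as in Lemma \ref{maximal}.2. Their lengths lie in $L$ and have sum $D+1 < 2(D-2)$, so by symmetry we may suppose that $|X| \le 3$. If $|X|=2$, then $2a=0$. Assume that $X=a^2t$. Then $abct \mid U$ and $a+c+t=b$, so $W = act(-b)$ is an atom over $K = \langle a,b \rangle$. Since $K \ne G$, some term $g$ of $U$ lies outside $K$. Let $(g,g',h)$ be as in {\bf A1}. Then $g' \notin K$, and hence $abct\,gg' \mid U$.

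If $h \in \{a,c\}$, replace one term $h$ of $W$ by $gg'$. If $h=b$, replace one term $-b$ by $(-g)(-g')$. We obtain a relation $W'$ of length five. The two new terms are its only terms outside $K$, so a zero-sum subsequence of $W'$ contains both or neither of them, and thus stems from a zero-sum subsequence of $W$. Therefore $W'$ is an atom and $3 \in \Lambda$, a contradiction.

\smallskip
{\it Proof of} \,{\bf A3}.\, Let $E \cong C_2^r$ be the subgroup generated by the terms of $U$ of order two. By Lemma \ref{relations}.4 and {\bf A2}, there is a triangle $(a,b,c)$ with $a \in E$. Then $c \in b+E$, and $b \notin E$ by \eqref{2c}. Every term $g \notin \{a,b,c\}$ of $U$ lies in a triangle $(g,g',h)$ as in {\bf A1}, and $g \in E$ or $g' \in E$ by {\bf A2}. It follows that
\[
\supp (U) \subset E \cup (b+E) \,.
\]
So $G/E$ is generated by $b+E$; let $N \ge 2$ be its order. The terms of $U$ in $E$ generate $E$ and form a zero-sum free sequence, so they form a basis of $E$ over $\mathbb F_2$. Any $N$ of the other terms have their sum in $E$. Together with suitable basis terms they form a zero-sum subsequence, which must be all of $U$. Hence $D \le N+r$.

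Let $x \in b+E$. If $Nx \ne 0$, extend $Nx$ to a basis $(Nx, f_2, \ldots, f_r)$ of $E$. Then $x^{2N-1}f_2 \cdot \ldots \cdot f_r$ is zero-sum free of length $2N+r-2 \ge D$, which is impossible. Thus $Nb=Nc=0$, and hence $Na=0$. So $N$ is even and $G = \langle b \rangle \oplus E$. Consequently, $2G = \langle 2b \rangle$ meets $E \cup (b+E)$ only in $0$, and {\bf A3} follows.

\smallskip
Since $3 \in L$, there are atoms $W_1, W_2, W_3$ with $(-U)U=W_1W_2W_3$ and $|W_1| \ge 2D/3 > 4$. By Lemma \ref{relations}, $W_1 = A(-B)$ is a relation and $|W_1|-2 \in \Lambda$, so $|W_1| \in \{D-1, D\}$. If $|W_1|=D$, then $W_2W_3=-W_1$ would be an atom. Hence $U=ABz$ for some $z \in G$. Since $\sigma (A) = \sigma (B)$, we obtain $z = -2 \sigma (A) \in 2G$, contradicting {\bf A3}.
\end{proof}

\section{Characterization of the groups $C_{n_1} \oplus C_{n_2}$} \label{sec5}

Before proving Theorem \ref{main} we treat cyclic groups, for which the result is due to Geroldinger (\cite{Ge90}). Both steps of the argument are known. The set $\{2, \mathsf D (G)\}$ occurs only for cyclic groups and elementary $2$-groups (\cite[Theorem 6.6.3]{Ge-HK06}), and products of three atoms tell these two families apart (\cite[Section 6.3]{Ge-HK06}, \cite{Ga-Ge09}). We prove directly what we need.

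\begin{proposition} \label{cyclic}
If $n \ge 4$ and $G$ is an abelian group with $\mathcal L (G) = \mathcal L (C_n)$, then $G \cong C_n$.
\end{proposition}

\begin{proof}
If $e$ generates $C_n$, then $\mathsf L ( (-e)^ne^n ) = \{2,n\}$. By Lemma \ref{twoatoms}, we have $\mathsf D (G)=n$, and there is an atom $U$ over $G$ with $|U|=n$ and $\mathsf L ((-U)U) = \{2,n\}$. Its support generates $G$, so we are done if $|\supp (U)|=1$. Assume that $|\supp (U)| \ge 2$, and let $h \in \supp (U)$. Applying Lemma \ref{maximal}.1 with some $g \ne h$, we find $S \mid U$ with $|S| \ge 2$ and $\sigma (S)=h$. Lemma \ref{relations}.2 yields $|S|=n-1$ and $U=hS$, whence $2h=0$. So $G$ is a vector space over $\mathbb F_2$, and its dimension is $\mathsf D (G)-1=n-1$.

Put $k = \lfloor n/2 \rfloor -1 \ge 1$ and $k' = n-2-k \ge k$, and choose a basis $(e_0, e_1, \ldots, e_k, f_1, \ldots, f_{k'})$ of $G$. To each of the sequences
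\[
e_1 \cdot \ldots \cdot e_k \,, \qquad f_1 \cdot \ldots \cdot f_{k'} \,, \qquad (e_1+f_1) \cdot \ldots \cdot (e_k+f_k)
\]
append one term so that the sum becomes $e_0$, and call the results $A_1, A_2, A_3$. For $i \ne j$, the sequence $A_iA_j$ has sum zero and spans a space of dimension $|A_iA_j|-1$, so it is an atom. The product $(A_1A_2)(A_2A_3)(A_3A_1)$ is also a product of $l = |A_1A_2A_3| = \lfloor 3n/2 \rfloor \ge n+2$ atoms of the form $x^2$.

Since $\mathcal L (G) = \mathcal L (C_n)$, there are atoms over $C_n$ with $U_1U_2U_3 = V_1 \cdot \ldots \cdot V_l$. As $l-1>n$, Lemma \ref{twoatoms}.1 shows that the atom $0$ does not occur. Hence
\[
3n-1 \le 2l \le |V_1| + \ldots + |V_l| = |U_1|+|U_2|+|U_3| \le 3n \,.
\]
So at least $l-1>n$ of the $V_j$ have length two, and we may suppose that $|U_1|=|U_2|=n$ and $|U_3| \in [3,n]$. An atom $g_1 \cdot \ldots \cdot g_n$ over $C_n$ has equal terms, since for $g_1 \ne g_2$ the element $g_2$ and the $n$ partial sums $g_1 + \ldots + g_i$ would be pairwise distinct. Thus $U_1=g^n$ and $U_2=h^n$ with elements $g,h$ of order $n$. If $h \ne -g$, then every $V_j$ of length two uses a term of $U_3$. If $h=-g$, then every $V_j$ of length two equals $(-g)g$, and one of $g$ and $-g$ is missing from $U_3$. In both cases at most $n$ of the $V_j$ have length two, a contradiction.
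\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=n_1+n_2-1 \ge 4$. By Proposition \ref{olson} and Lemma \ref{twoatoms}.1, we have $\mathsf D (G)=D$, and so $G$ is finite. The case $n_1=1$ is Proposition \ref{cyclic}. Let $n_1 \ge 2$. By Lemmas \ref{testset} and \ref{twoatoms}.2, there is an atom $U$ over $G$ with $|U|=D$ and
\[
L = \mathsf L \big( (-U)U \big) = \{2, n_1, n_2, D-1, D\} \,.
\]
Once we know that $G \cong C_{m_1} \oplus C_{m_2}$ with $1 \le m_1 \mid m_2$, Proposition \ref{olson} gives $m_1+m_2=n_1+n_2$. We are then done if $m_1=n_1$. By interchanging the two groups, we are also done if the theorem has already been proved for the first parameter $m_1$. We treat the remaining values of $n_1$ in the following order.

\smallskip
\noindent
CASE 1: \ $n_1=2$.

Here $D \ge 5$ and $L = \{2,D-1,D\}$. By Proposition \ref{sparse}, $G$ has a cyclic subgroup of index at most two. So $G$ has the above form with $m_1 \le 2$, and we are done.

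\smallskip
\noindent
CASE 2: \ $n_1 \ge 4$.

The successive differences of $2, n_1, n_2, D-1$ are $n_1-2$, $n_2-n_1$, and $n_1-2$. Since $4 \le n_1 \mid n_2$, none of them equals $1$, and Proposition \ref{sparse} applies. If $G$ has a cyclic subgroup of index at most two, then $m_1 \le 2$, and we are done. Otherwise $G \cong C_p \oplus C_q$ with $p,q \in \{n_1,n_2\}$ and $p+q=n_1+n_2$, that is, $G \cong C_{n_1} \oplus C_{n_2}$.

\smallskip
\noindent
CASE 3: \ $n_1=3$.

All other values of the first parameter have been settled, so it suffices to show that $\mathsf r (G) \le 2$. For $n_2 \ge 6$ this is Proposition \ref{three}. Let $n_2=3$, so that $D=5$. By Lemma \ref{relations}.4 and \eqref{2c}, $G$ is not an elementary $2$-group. If $\mathsf r (G) \ge 3$, then $G$ therefore has a subgroup $\langle e_1 \rangle \oplus \langle e_2 \rangle \oplus \langle e_3 \rangle$, with all $e_i$ nonzero, in which either $\ord (e_3) \ge 4$ or all three orders equal $3$. Accordingly, $e_1e_2e_3^3$ or $e_1e_2^2e_3^2$ is a zero-sum free sequence of length $5 = \mathsf D (G)$, a contradiction.
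\end{proof}

\begin{thebibliography}{99}

\bibitem{BGGP13}
P.~Baginski, A.~Geroldinger, D.J. Grynkiewicz, and A.~Philipp, \emph{Products of two atoms in Krull monoids and arithmetical characterizations of class groups}, European J. Combin. \textbf{34} (2013), 1244--1268.

\bibitem{Ga00}
W.~Gao, \emph{Zero sums in finite cyclic groups}, Integers \textbf{0} (2000), Paper A12.

\bibitem{Ga-Ge09}
W.~Gao and A.~Geroldinger, \emph{On products of $k$ atoms}, Monatsh. Math. \textbf{156} (2009), 141--157.

\bibitem{GGG10}
W.~Gao, A.~Geroldinger, and D.J. Grynkiewicz, \emph{Inverse zero-sum problems III}, Acta Arith. \textbf{141} (2010), 103--152.

\bibitem{Ge90}
A.~Geroldinger, \emph{Systeme von L\"angenmengen}, Abh. Math. Sem. Univ. Hamburg \textbf{60} (1990), 115--130.

\bibitem{GGS11}
A.~Geroldinger, D.J. Grynkiewicz, and W.A. Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

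\bibitem{Ge-HK06}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{Ge-Sc19}
A.~Geroldinger and W.A. Schmid, \emph{A characterization of class groups via sets of lengths}, J. Korean Math. Soc. \textbf{56} (2019), 869--915; arXiv:1503.04679.

\bibitem{Ge-Sc20}
A.~Geroldinger and W.A. Schmid, \emph{On the incomparability of systems of sets of lengths}, arXiv:2005.03316.

\bibitem{Ge-Zh15}
A.~Geroldinger and Q.~Zhong, \emph{The catenary degree of Krull monoids II}, J. Aust. Math. Soc. \textbf{98} (2015), 324--354.

\bibitem{Ge-Zh16}
A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, Acta Arith. \textbf{173} (2016), 97--120.

\bibitem{Ge-Zh17}
A.~Geroldinger and Q.~Zhong, \emph{A characterization of class groups via sets of lengths II}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 327--346.

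\bibitem{Na74}
W.~Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, PWN, Warsaw, 1974.

\bibitem{Ol69}
J.E. Olson, \emph{A combinatorial problem on finite abelian groups II}, J. Number Theory \textbf{1} (1969), 195--199.

\bibitem{Re10}
C.~Reiher, \emph{A proof of the theorem according to which every prime number possesses property B}, PhD thesis, Rostock, 2010.

\bibitem{Sc09}
W.A. Schmid, \emph{Arithmetical characterization of class groups of the form $\Z/n\Z \oplus \Z/n\Z$ via the system of sets of lengths}, Abh. Math. Semin. Univ. Hambg. \textbf{79} (2009), 25--35.

\bibitem{Sc10}
W.A. Schmid, \emph{Inverse zero-sum problems II}, Acta Arith. \textbf{143} (2010), 333--343.

\bibitem{Zh26}
Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}

\end{document}
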